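\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\let\Im\relax
\let\Re\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}

\setlist[enumerate]{leftmargin=20pt,itemsep=0pt,topsep=0pt}
\setlist[enumerate,1]{label=(\roman*)}

\title{\bf\Large Barriers for compositions of isometries of the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jacques and Short proved that all infinite compositions of maps drawn from a finite set of real M\"obius transformations converge to points of the ideal boundary exactly when the set generates a semidiscrete and inverse-free semigroup. We give a short proof of this theorem from first principles. We find a hyperbolic line whose two ends keep clear of an orbit of the semigroup, and show that one such line prevents a sequence of compositions from oscillating. The same argument yields the stronger form of the theorem, in which the semigroup may contain inverses.
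\end{abstract}

\section{Introduction}

By the Denjoy--Wolff theorem, the iterates of a holomorphic self-map of the upper half-plane $\mathbb{H}$ that has no fixed point converge to a single point of the boundary $\overline{\mathbb{R}}=\mathbb{R}\cup\{\infty\}$. Jacques and Short \cite{JS} found a counterpart of this result in which one map is replaced by finitely many automorphisms of $\mathbb{H}$, composed in any order. The semigroups that arise in their theorem include those associated with the uniformly hyperbolic cocycles of Avila, Bochi, and Yoccoz \cite{ABY}, and they have been studied further in \cite{Ch,CJ}. The purpose of this paper is to give a simpler proof of that theorem.

We adopt the terminology of \cite{JS}. Let $\mathcal{M}$ be the group of \emph{M\"obius transformations} $(az+b)/(cz+d)$ with real coefficients and $ad-bc=1$, and let $I$ be its identity. This group acts on $\mathbb{H}$ by isometries of the hyperbolic metric $\rho$. A \emph{composition sequence} generated by a set $\mathcal{F}\subset\mathcal{M}$ has the form $F_n=f_1\dotsb f_n$, with every $f_j$ in $\mathcal{F}$. It \emph{escapes} if $(F_n(i))$ has no subsequential limit in $\mathbb{H}$, and it \emph{converges ideally} if $(F_n(i))$ converges in the Riemann sphere $\overline{\mathbb{C}}$ to a point of $\overline{\mathbb{R}}$. Any other point of $\mathbb{H}$ would serve in place of $i$. By a \emph{semigroup} we always mean a nonempty subsemigroup of $\mathcal{M}$.

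\begin{definition}
Let $S$ be a semigroup. We call $S$ \emph{semidiscrete} if $I$ lies outside the closure of $S\setminus\{I\}$ in $\mathcal{M}$, and \emph{inverse free} if $S\cap S^{-1}=\varnothing$ or, equivalently, if $I\notin S$.
\end{definition}

Together the two conditions say that $I\notin\overline{S}$. Our main objective is the following result, which is \cite[Theorem~1.3]{JS}.

\begin{theorem}[Jacques and Short]\label{main}
For a finite subset $\mathcal{F}$ of $\mathcal{M}$ that generates a semigroup $S$, these three conditions are equivalent:
\begin{enumerate}
\item\label{esc} all composition sequences generated by $\mathcal{F}$ escape
\item\label{con} all composition sequences generated by $\mathcal{F}$ converge ideally
\item\label{sif} $S$ is semidiscrete and inverse free.
\end{enumerate}
\end{theorem}

Jacques and Short deduce this from a stronger result, \cite[Theorem~11.3]{JS}, which we prove as well. It involves the \emph{backward limit set} $\Lambda^-(S)$, the set of points of $\overline{\mathbb{R}}$ at which $\{s^{-1}(i):s\in S\}$ accumulates.

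\begin{theorem}[Jacques and Short]\label{strong}
Suppose that a finite set $\mathcal{F}$ generates a semidiscrete semigroup $S$, and that $\Lambda^-(S)$ is not a single point. Then $\mathcal{F}$ generates a composition sequence that escapes without converging ideally if and only if $S$ is a cocompact Fuchsian group.
\end{theorem}

The substance of Theorem~\ref{main} is that \ref{sif} implies \ref{con}. The only earlier proof known to us is the original one, which runs as follows. An escaping sequence that fails to converge makes every boundary point a conical limit point of $S$. This forces a Dirichlet region of $S$ to be bounded. Dirichlet regions are shown to be covering regions, and a semidiscrete semigroup with a bounded covering region is shown to be a cocompact group. The case in which $\Lambda^-(S)$ is a single point is treated separately, using a classification of the finitely-generated elementary semidiscrete semigroups. (See \cite[Sections~5, 6, 10, and~11]{JS}.)

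Our proof needs no conical limit points, Dirichlet regions, covering regions, or classification. It has three short steps. First, since no composition sequence remains in a disc, the orbit $S(i)$ misses a horodisc. Second, once this horodisc is based at $\infty$, one can write down a vertical line that meets a thickened copy of $S(i)$ in a bounded set. We call such a line a \emph{barrier}. Third, if $\gamma$ is a barrier, then an escaping sequence $(F_n(i))$ eventually stays on one side of each line $F_m(\gamma)$, and this makes it converge.

Several of the ingredients come from earlier work. Lemma~\ref{escape} is \cite[Theorem~4.2]{JS}. The conclusion of Lemma~\ref{horo} can be read from \cite[Corollary~6.6]{JS}, and the observation that an oscillating sequence with bounded steps sweeps out an interval is used in \cite[Theorem~11.2]{JS}. The closest precedent for our first two steps is the proof by Alonso, Antol\'in, Brum, and Rivas \cite[Sections~2.1 and~3.1]{AABR} that positive cones of left orders on surface groups are not coarsely connected. They obtain a horoball from the greatest elements of larger and larger balls, and join it to one of its translates to separate the plane. We adapt that device to semigroups, which need not be discrete or define a total order, and show that it controls convergence. Taking a limit of discs to get a horodisc goes back to the classical proofs of the Denjoy--Wolff theorem. None of these results is assumed in what follows.

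\section{Composition sequences}

Let us first record the standard facts that we use; see \cite{Be}. Subsets of $\mathbb{H}$ are called bounded if they are bounded in the metric $\rho$. This metric satisfies
\begin{equation}\label{dist}
\sinh^2\tfrac12\rho(z,w)=\frac{|z-w|^2}{4\Im z\,\Im w}
\qquad\text{and}\qquad
\Im z\leq e^{\rho(z,w)}\Im w.
\end{equation}
If $z_n\to x\in\overline{\mathbb{R}}$ and $\rho(z_n,w_n)$ is bounded, then $w_n\to x$ too. For $g\in\mathcal{M}$ we write
\[
\delta(g)=\rho(i,g(i)).
\]
Then $\delta(g^{-1})=\delta(g)$ and $\delta(gh)\leq\delta(g)+\delta(h)$, and each set $\{g\in\mathcal{M}:\delta(g)\leq r\}$ is compact. A sequence $(F_n)$ escapes precisely when $\delta(F_n)\to\infty$.

The next lemma is the easy part of Theorem~\ref{main}.

\begin{lemma}\label{escape}
Let $\mathcal{F}$ be any generating set, finite or not, of a semigroup $S$. Then all composition sequences generated by $\mathcal{F}$ escape if and only if $I\notin\overline{S}$.
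\end{lemma}
\begin{proof}
If $(F_n)$ does not escape, then some subsequence $(F_{n_j})$ converges in $\mathcal{M}$, and the elements $F_{n_j}^{-1}F_{n_{j+1}}$ of $S$ tend to $I$. Conversely, if $I\in\overline{S}$, choose $s_n\in S$ with $\delta(s_n)<2^{-n}$. Then $\delta(s_1\dotsb s_n)<1$ for all $n$, so spelling out each $s_n$ as a word in $\mathcal{F}$ gives a composition sequence that does not escape.
\end{proof}

\section{Horodiscs}

A \emph{horodisc} is an image of $\{z:\Im z>1\}$ under an element of $\mathcal{M}$. Any horodisc can be moved to one of the form $\{z:\Im z>C\}$ by a hyperbolic rotation about $i$. We find horodiscs by means of the following familiar observation.

\begin{lemma}\label{limit}
Let $E\subset\mathbb{H}$. Suppose that there is an unbounded sequence $(z_n)$ in $\mathbb{H}$ such that $\rho(z_n,i)\leq\rho(z_n,w)$ for all $n$ and all $w\in E$. Then $E$ is disjoint from some horodisc.
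\end{lemma}
\begin{proof}
Pass to a subsequence and rotate about $i$ so that $|z_n|\to\infty$. For $w\in E$, the hypothesis and \eqref{dist} give $\Im w\leq|z_n-w|^2/|z_n-i|^2$. In the limit, $\Im w\leq1$.
\end{proof}

\begin{lemma}\label{horo}
If $S$ is a semigroup and $I\notin\overline{S}$, then $S(i)$ is disjoint from some horodisc.
\end{lemma}
\begin{proof}
For each positive integer $n$ there is an element $g_n$ of $\mathcal{M}$ such that
\[
\delta(g_n)\leq n<\delta(g_ns)\qquad\text{for all $s\in S$}.
\]
Otherwise, starting from $I$, we could multiply on the right by elements of $S$ forever without leaving $\{g:\delta(g)\leq n\}$, contrary to Lemma~\ref{escape} with $\mathcal{F}=S$. In terms of the points $z_n=g_n^{-1}(i)$, these inequalities read
\[
\rho(z_n,i)\leq n<\rho(z_n,s(i))\qquad\text{for all $s\in S$}.
\]
Fixing one $s$ shows that $(z_n)$ is unbounded, so Lemma~\ref{limit} applies to $E=S(i)$.
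\end{proof}

\section{Barriers}

In this section $S$ is a semigroup generated by a finite set $\mathcal{F}$. Fix $k>0$ such that $\delta(f)\leq k$ for all $f\in\mathcal{F}$, and let
\[
B=\{z\in\mathbb{H}:\rho(z,i)\leq k\}\qquad\text{and}\qquad X=\bigcup_{s\in S}s(B).
\]
Each element of $S$ maps $X$ into itself.

\begin{definition}
A \emph{barrier} is a hyperbolic line $\gamma$ for which $\gamma\cap X$ is bounded (possibly empty).
\end{definition}

A horodisc that misses the orbit usually provides a barrier at once.

\begin{lemma}\label{line}
Suppose that $\Im s(i)\leq C$ for all $s\in S$. Then either there is a barrier, or every element of $S$ has the form $az+b$ with $0<a\leq1$.
\end{lemma}
\begin{proof}
By \eqref{dist}, we have $\Im z\leq Ce^k$ on $X$. Suppose that $S$ contains a map $s(z)=(az+b)/(cz+d)$ with $ad-bc=1$ and $c\neq0$. If $z=-d/c+iy$ lies in $X$, then so does $s(z)$, and hence
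\[
y\leq Ce^k\qquad\text{and}\qquad\frac{1}{c^2y}=\Im s(z)\leq Ce^k.
\]
Thus the line $\Re z=-d/c$ is a barrier. If there is no such map, then each $s\in S$ has the form $az+b$ with $a>0$, and $a\leq1$ because $a^n=\Im s^n(i)\leq C$ for all $n\geq1$.
\end{proof}

The following theorem explains our interest in barriers.

\begin{theorem}\label{barrier}
If there is a barrier, then every escaping composition sequence generated by $\mathcal{F}$ converges ideally.
\end{theorem}
\begin{proof}
Let $\gamma$ be a barrier, let $w\in\gamma$, and let $(F_n)$ be an escaping composition sequence. Consider the decreasing sequence of sets
\[
T_n=\bigcup_{j>n}F_j(B)\subset F_n(X).
\]
Each $T_n$ is connected, since $F_j(B)$ and $F_{j+1}(B)$ share the point $F_{j+1}(i)$. Because $(F_n)$ escapes, any given bounded set is disjoint from $T_n$ for large $n$. Taking closures in $\overline{\mathbb{C}}$, we see that the nested intersection $L=\bigcap_n\overline{T_n}$ is a nonempty compact connected subset of $\overline{\mathbb{R}}$. The points of $F_j(B)$ lie within a fixed distance of $F_j(w)$, so $L$ is the set of subsequential limits of $(F_n(w))$. We must show that $L$ is a single point.

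If it is not, then $L$ contains a real interval $(u,v)$. Let $\Pi$ be the open half-disc in $\mathbb{H}$ with diameter $(u,v)$, and fix any $m$. The set $F_m(\gamma)\cap T_m$ is bounded, since it lies in $F_m(\gamma\cap X)$. Hence $T_n$ is disjoint from $F_m(\gamma)$ for some $n>m$. Being connected, $T_n$ lies in one of the two open hyperbolic half-planes bounded by $F_m(\gamma)$. The closure of this half-plane contains $(u,v)$, so the half-plane contains $\Pi$. In particular, $F_m(w)\notin\Pi$.

This holds for every $m$, which is impossible, because a subsequence of $(F_m(w))$ converges to the midpoint of $(u,v)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

All that remains is to find a barrier in the second case of Lemma~\ref{line}.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly \ref{con} implies \ref{esc}, and Lemma~\ref{escape} shows that \ref{esc} and \ref{sif} are equivalent. Suppose that \ref{esc} and \ref{sif} hold. By Lemma~\ref{horo}, we can conjugate by a rotation about $i$ so that $\Im s(i)$ is bounded above for $s\in S$. Then \ref{con} follows from Lemma~\ref{line} and Theorem~\ref{barrier}, unless every element of $\mathcal{F}$ has the form $az+b$ with $0<a\leq1$.

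In that case, $\mathcal{F}$ cannot contain translations in both directions: by always stepping towards $0$, we could use them to form a composition sequence $z+b_n$ with $(b_n)$ bounded. After conjugating by $z\mapsto-\bar z$ if necessary, we therefore have $b\geq0$ for each generator with $a=1$. Choose $t\in\mathbb{R}$ such that the half-plane $Q=\{z\in\mathbb{H}:\Re z>t\}$ contains $B$, and such that $t\leq b/(1-a)$ for each generator with $a<1$. Then every generator satisfies $at+b\geq t$, so it maps $Q$ into itself. Hence $X\subset Q$, the line $\Re z=t$ is a barrier, and Theorem~\ref{barrier} gives \ref{con}.
\end{proof}

\section{Semigroups with inverses}

Let us now turn to Theorem~\ref{strong}, for which we need an extension of Lemma~\ref{horo}. Multiplying by an element that has no inverse in $S$ is an idea taken from \cite[Lemma~5.2]{JS}.

\begin{lemma}\label{horo2}
If $S$ is a semidiscrete semigroup other than a cocompact Fuchsian group, then $S(i)$ is disjoint from some horodisc.
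\end{lemma}
\begin{proof}
If $S$ is not a group, choose $f\in S$ with $f^{-1}\notin S$. Then $fS$ is a semigroup contained in $S\setminus\{I\}$, so $I\notin\overline{fS}$. By Lemma~\ref{horo}, $fS(i)$ misses a horodisc $H$, and hence $S(i)$ misses $f^{-1}(H)$.

If $S$ is a group, then it is discrete and not cocompact, so for each $n$ there is a point $z_n$ at distance more than $n$ from $S(i)$. After moving $z_n$ by an element of $S$, we can assume that $i$ is a point of $S(i)$ nearest to $z_n$. Now apply Lemma~\ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Suppose that $S$ is not a cocompact Fuchsian group. By Lemma~\ref{horo2}, we can conjugate so that Lemma~\ref{line} applies. If there is a barrier, then all escaping composition sequences converge ideally, by Theorem~\ref{barrier}. If not, then each $s\in S$ has the form $az+b$ with $0<a\leq1$, so $\Im s^{-1}(i)\geq1$, and therefore $\Lambda^-(S)\subset\{\infty\}$. By hypothesis, $\Lambda^-(S)$ must then be empty. This means that $\delta$ is bounded on $S$, so no composition sequence escapes.

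The converse is proved essentially as in \cite{JS}. Let $S$ be a cocompact Fuchsian group, and choose $r$ such that every point of $\mathbb{H}$ is within distance $r$ of $S(i)$. Mark points $w_0=i,w_1,w_2,\dotsc$ at unit intervals of hyperbolic length along the curve $\sin\tau+ie^{-\tau}$, $\tau\geq0$. Choose $G_n\in S$ with $G_0=I$ and $\rho(G_n(i),w_n)\leq r$. Then $(G_n)$ escapes, and $(G_n(i))$ accumulates at both $-1$ and $1$. The maps $G_{n-1}^{-1}G_n$ belong to the finite set $\{s\in S:\delta(s)\leq2r+1\}$, so they can be written as nonempty words in $\mathcal{F}$ of bounded length. Concatenating these words gives a composition sequence generated by $\mathcal{F}$ that contains $(G_n)$ as a subsequence with bounded gaps. This sequence escapes, but it does not converge ideally.
\end{proof}

\section{Concluding remarks}

One might hope to dispense with the argument about translations in Section~\ref{proof}. However, that is where we use in an essential way the fact that our maps preserve orientation, and without this assumption Theorem~\ref{main} is false. To see why, we modify the example $\langle\tfrac12z,z+1,z-1\rangle$ of \cite[Section~11]{JS}. Consider the isometries $f(z)=z+1$ and $h(z)=-\tfrac12\bar z$ of $\mathbb{H}$. A nonempty word $s$ in $f$ and $h$ is either a positive power of $f$ or else satisfies $\Im s(i)\leq\tfrac12$, so these words stay away from the identity. Yet along the infinite composition
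\[
f\,h\,f^2\,h\,f^4\,h\,f^8\dotsb
\]
the imaginary part of $F_n(i)$ tends to $0$, while its real part takes the values $1,0,1,0,\dotsc$ at the ends of the successive powers of $f$.

\end{document}
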